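\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\MA}{\mathcal A}
\newcommand{\MK}{\mathcal K}
\newcommand{\MG}{\mathcal G}
\newcommand{\MS}{\mathcal S}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\def\ord{{\rm ord}}
\def\Aff{{\rm Aff}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\SD{{\rm SD}}
\def\Cay{{\rm RCM}}
\setlist[enumerate]{label={\rm(\alph*)}}

\begin{document}
\title[Regular Cayley maps for dicyclic and semidihedral groups]{Enumeration of regular Cayley maps for dicyclic and semidihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cayley map for a finite group is regular if its orientation-preserving automorphisms act transitively on arcs. Such maps were classified for cyclic groups by Conder and Tucker, and for dihedral groups by Kov\'acs and Kwon. For dicyclic and semidihedral groups they have been known only under restrictions on the associated skew morphism. We remove these restrictions, and classify and count the regular Cayley maps for dicyclic and semidihedral groups of every order. The maps form four explicit families. In particular, if $n\geq 16$ is a power of $2$, then the generalised quaternion group of order $2n$ has exactly $n/2+1$ regular Cayley maps, and the semidihedral group of order $2n$ has exactly $n/2+3$.
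\end{abstract}

\maketitle

\section{Introduction}

A \emph{Cayley map} for a finite group $B$ is an embedding of a connected simple Cayley graph for $B$ in an oriented surface, with the generators appearing in the same cyclic order around every vertex. It is \emph{regular} if its orientation-preserving automorphisms act transitively on arcs. By a theorem of Jajcay and \v Sir\'a\v n~\cite{JajcaySiran}, this happens exactly when the cyclic order extends to a \emph{skew morphism} of $B$, that is, to a permutation $\varphi$ with $\varphi(1)=1$ and $\varphi(xy)=\varphi(x)\varphi^{\pi(x)}(y)$ for some integer-valued function $\pi$. The number of values of $\pi$ modulo $\ord(\varphi)$ is the \emph{skew-type} of the map, and maps of skew-type one are called \emph{balanced}.

A basic problem in this area is to find all regular Cayley maps for a given family of groups. Conder and Tucker~\cite{ConderTucker} solved it for cyclic groups, and Kov\'acs and Kwon~\cite{KovacsKwon} for dihedral groups. The next two classical families are the \emph{dicyclic} (or generalised quaternion) groups and the \emph{semidihedral} groups,
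\begin{align*}
Q_{2n}&=\gen{a,b\mid a^n=1,\ b^2=a^{n/2},\ bab^{-1}=a^{-1}} &&(2\mid n,\ n\geq4),\\
\SD_{2n}&=\gen{a,b\mid a^n=b^2=1,\ bab^{-1}=a^{n/2-1}} &&(4\mid n,\ n\geq 8).
\end{align*}
Here progress has been made one skew-type at a time. Wang and Feng~\cite{WangFeng} found the balanced maps for dicyclic groups. The $t$-balanced maps, which have skew-type at most two, were found by Kwak and Oh~\cite{KwakOh} for dicyclic groups and by Oh~\cite{Oh} for semidihedral groups. In 2026, Hu and Qiu~\cite{HuQiu} settled skew-type three for semidihedral groups. On the group-theoretic side, Du, Yu and Luo~\cite{DuYuLuo} described the products of a dicyclic group and a cyclic group. To our knowledge, neither family has had a complete list or count of its regular Cayley maps.

In this paper we give both, for all $n$ and with no condition on the skew-type. Write $n=2^e\ell$ with $\ell$ odd. We call a pair $(m,r)$ \emph{admissible} for $\ell$ if $m$ divides $\ell$, $r$ is a unit modulo $m$ with $r^{2j}=-1$ for some odd $j$, and $\ell/m$ is coprime to both $m$ and $\ord(r)$. The pair $(1,1)$ is always admissible. Let
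\begin{itemize}
\item $u_j$ be the number of units modulo $\ell$ of order not divisible by $2^{j+1}$;
\item $v$ be the number of admissible pairs for $\ell$; and
\item $w$ be the number of units $r$ modulo $\ell$ with $-1\in\gen r$ and $3\nmid\ord(r)$.
\end{itemize}
Put $u=u_0$ if $e=1$, and $u=\sum_{j=1}^{e-1}2^{j-1}u_j$ if $e\geq2$. Put $s=u_0$ if $3\mid n$, and $s=0$ otherwise. We write $\Cay(B)$ for the number of regular Cayley maps for $B$, up to orientation-preserving isomorphism of maps.

\begin{theorem}\label{thm:main}
We have $\Cay(Q_8)=1$ and $\Cay(Q_{16})=6$. In all other cases,
\[
\Cay(Q_{2n})=\begin{cases}u&\text{if }e=1,\\ u+1&\text{if }e=2,\\ u+2v&\text{if }e\geq3,\end{cases}
\qquad
\Cay(\SD_{2n})=\begin{cases}u+v+1+s&\text{if }e=2,\\ u+4v+2w+s&\text{if }e=3,\\ u+4v+s&\text{if }e\geq4.\end{cases}
\]
\end{theorem}

The maps themselves are listed in Theorem~\ref{thm:list}.

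Our method comes from Bachrat\'y's enumeration of the skew morphisms of cyclic $2$-groups~\cite{Bachraty}. There a skew morphism is reduced modulo the involution of the group, its lifts are shown to be determined by two binary choices, and new lifts are made from a known one by twisting with the involution. For us, reduction modulo the central involution turns a map for a dicyclic or semidihedral $2$-group into a map for a dihedral group. Outside the metabelian case, exactly one map at each level can be lifted. It has four lifts, which are determined by two binary choices and arise from one another by twisting. We then pass from $2$-groups to arbitrary $n$ by showing that a lift along the odd part of $\gen a$ is determined by the action of the vertex rotation.

Section~\ref{sec:preli} collects the background, and Section~\ref{sec:prop} introduces the four families. The proof occupies Sections~\ref{sec:small} to~\ref{sec:exi}, which deal in turn with small cases, lifts along the central involution, the upper bound, and existence. Section~\ref{sec:rem} contains some remarks.

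\section{Preliminaries}\label{sec:preli}

All groups are finite, and permutations act on the left. By a \emph{map} we mean a triple $\MM=(G,c,t)$, where $G=\gen{c,t}$, the element $t$ is an involution, and $C=\gen c$ is core-free in $G$. Up to isomorphism, these triples are the orientably regular maps with simple underlying graph. The vertices are the cosets of $C$, and the valency is $|C|$. The map is a Cayley map for $B$ if and only if $C$ has a \emph{complement} isomorphic to $B$, that is, $G=BC$ and $B\cap C=1$; see~\cite{ConderJajcayTucker,RSJTW}. A complement meets every conjugate of $C$ trivially. We always write $d=tct$.

For $B$ dicyclic, semidihedral or dihedral of order $2n$, we put $A=\gen a$ and $z=a^{n/2}$. We let $O$ be the subgroup of $A$ of order $\ell$, and $\eps\colon B\to\{\pm1\}$ the homomorphism with kernel $A$. Note that $O\leq B'$, and that $g^2\in\gen z$ for all $g\in B\setminus A$. In the proofs we also allow $Q_4=\ZZ_4$ and $\SD_8=\ZZ_4\times\ZZ_2$, so that both families are closed under quotients by subgroups of $O$. The dihedral group of order $2n$ is $D_{2n}$, and $X_p$ is the Sylow $p$-subgroup of a cyclic group $X$.

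\begin{theorem}[\cite{Monakhov}]\label{thm:sol}
A product of two groups, each having a cyclic subgroup of index at most $2$, is soluble.
\end{theorem}

\begin{theorem}[{\cite[Chapters I, III, IV and VI]{Huppert}}]\label{thm:facts}
Let $X$ be a group.
\begin{enumerate}
\item If $X$ is a product of two cyclic groups, then it is supersoluble. If it also has odd prime power order, then it is metacyclic.
\item If $X=BC$ is soluble, then for every set $\pi$ of primes some Hall $\pi$-subgroup of $X$ is a product of Hall $\pi$-subgroups of $B$ and $C$.
\item If $p$ is odd and $X$ has a non-abelian metacyclic Sylow $p$-subgroup, then $p$ divides $|X/X'|$.
\item If $X$ has an abelian Sylow $p$-subgroup, then $p$ does not divide $|X'\cap Z(X)|$.
\item {\rm(Gasch\"utz)} An abelian normal subgroup $M$ has a complement in $X$ if every Sylow subgroup $S$ of $X$ splits over $S\cap M$.
\end{enumerate}
\end{theorem}

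If $X=A\gen c$ with $A\cap\gen c=1$, then $c$ permutes the cosets $x\gen c$, $x\in A$, as a skew morphism of $A$; see~\cite{ConderJajcayTucker}.

\begin{lemma}[{\cite[Lemma 3.1]{Bachraty}}]\label{lem:mod4}
For $e\geq 2$, a skew morphism of $\ZZ_{2^e}$ permutes the residue classes modulo $4$, and it induces on them the identity or the transposition $(1,3)$.
\end{lemma}

We will also use the following standard consequence of coprime action.

\begin{lemma}\label{lem:W}
Let $x$ be an automorphism of order $3$ of a $2$-group $F$ such that $C_F(x)$ is normal of index $4$, and let $W=[F,x]$. Then $F=WC_F(x)$, the group $W$ centralises $C_F(x)$ and meets it in $W'$, and $W\cong\ZZ_2^2$ or $Q_8$.
\end{lemma}
\begin{proof}
The first claim holds for every coprime action. The centraliser of $C_F(x)$ in $F\gen x$ is normal and contains $x$, and so it contains $W$. Thus $C_W(x)$ is central of index $4$ in $W$, and $|W'|\leq2$. As $W=[W,x]$, the element $x$ has no non-trivial fixed points on $W/W'$. Hence $C_W(x)=W'$, and the rest follows.
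\end{proof}

\section{Properties of four families of maps}\label{sec:prop}

\subsection*{The maps $\MA(n,r)$}
For a unit $r$ modulo $n$, define permutations of $\ZZ_n\times\{0,1\}$ by
\[ c(y,j)=(ry+j,\,j),\qquad t(y,j)=(-y,\,1-j). \]
Then $\tau=cd^{-1}$ is the translation $(y,j)\mapsto(y+1,j)$. The group $\gen{\tau,t}$ is regular and normalised by $c$, and $c$ fixes $(0,0)$. So we obtain a map $\MA(n,r)$. Its valency is the least positive $k$ with $1+r+\dots+r^{k-1}=0$ in $\ZZ_n$. We say that $r$ is \emph{good} if $k$ is even and $r^{k/2}=1$.

\begin{lemma}\label{lem:good}
Let $n=2^e\ell$ be even, and let $k_0$ be the valency of $\MA(2^e,r)$. Then $r$ is good if and only if $r^{k_0/2}\equiv1\pmod{2^e}$ and the order of $r$ modulo $\ell$ is not divisible by $k_0$. There are exactly $u$ good units modulo $n$.
\end{lemma}
\begin{proof}
The valency is the order of $y\mapsto ry+1$. On $\ZZ_{2^e}$ this order is $k_0$, which is a power of $2$ greater than $1$. On $\ZZ_\ell$ it is an odd multiple of the order of $r$. This gives the criterion, and the count for $e=1$. Let $e\geq2$. The $2^{e-2}$ residues $r\equiv1\pmod4$ have $k_0=2^e$. For $1\leq j\leq e-2$, the $2^{j-1}$ residues for which $r+1$ is exactly divisible by $2^{e-j}$ have $k_0=2^{j+1}$. All of these satisfy $r^{k_0/2}\equiv 1 \pmod{2^e}$, while the remaining residue $-1$ does not.
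\end{proof}

\subsection*{The maps $\MK(n;\kappa,\lambda)$}
Let $4\mid n$ and $\kappa,\lambda\in\{0,1\}$, with $\kappa=\lambda$ if $8\nmid n$. Writing $z=c^{n/2}d^{n/2}$, we let $\MK(n;\kappa,\lambda)=(G,c,t)$, where
\[ G=\gen{c,t\mid t^2=c^n=[z,c]=[z,t]=1,\ (cd)^2=z^\kappa,\ (cd^{-1})^2=z^\lambda}. \]
These are known regular embeddings of $K_{n,n}$; see~\cite{DJKNS,Jones}.

\begin{lemma}\label{lem:K}
The triple $\MK(n;\kappa,\lambda)$ is a map of valency $n$, and:
\begin{enumerate}
\item $|G|=2n^2$, the subgroup $P=\gen{c^2}\times\gen{d^2}$ is normal, and $G/P\cong D_8$;
\item $G/G'\cong\ZZ_4\times\ZZ_2$ with basis $c,t$, so there is a homomorphism $\psi\colon G\to\ZZ_4$ with $\psi(c)=1$ and $\psi(t)=0$; and
\item if $y=c^{2p}d^{2q}$, then $(yt)^2=(c^2d^2)^{p+q}$ and $(ycd)^2=z^{\kappa+(\kappa+\lambda)(p+q)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $t$ inverts $z=(c^{n/2}t)^2$, we have $z^2=1$. The last two relations give $cdc=d^{-1}z^\kappa$ and $c^{-1}dc^{-1}=d^{-1}z^\lambda$, and hence
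\begin{equation}\label{eq:invert}
dc^2d^{-1}=c^{-2}z^{\kappa+\lambda},\qquad cd^2c^{-1}=d^{-2}z^{\kappa+\lambda}.
\end{equation}
So $\gen{c^2,d^2}$ is abelian and normal, and the quotient by it is an image of $D_8$. Thus $|G|\leq2n^2$.

The permutations $c_1(x,y)=(x+1,-y)$ and $t_1(x,y)=(y,x)$ of $\ZZ_n^2$ satisfy the relations with $\kappa=\lambda=0$, and they generate a group of order $2n^2$. Form the central product of this group with $\gen\zeta\cong\ZZ_8$ and with a group $D_{16}$ generated by involutions $c_2,t_2$, identifying $z=\zeta^4=(c_2t_2)^4$. The twisted elements $c_1\zeta^{\kappa+\lambda}c_2^\lambda$ and $t_1t_2^\lambda$ satisfy the relations for $(\kappa,\lambda)$, with the same $z$. The group they generate contains $z$ and maps onto $\gen{c_1,t_1}/\gen z$. This proves (a), and shows that $\gen c\cap\gen d=1$. Parts (b) and (c) follow from the presentation and~\eqref{eq:invert}.
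\end{proof}

\subsection*{The maps $\MG_3$ and $\MG_6$}
The group $\GL_2(3)$ has $48$ generating pairs $(x,t)$ with $x^3=t^2=1$, and its $48$ automorphisms permute them regularly. Let $\MG_3=(\GL_2(3),x,t)$. Let $i$ be the automorphism $g\mapsto\det(g)g$, and let $\MG_6=(\GL_2(3)\rtimes\gen i,xi,t)$. These maps have $16$ vertices, and their valencies are $3$ and $6$.

\subsection*{The maps $\MS(n,\rho)$}
Let $12\mid n$ and $B=\SD_{2n}$, and let $\rho$ be a unit of odd order modulo $n$. We regard $\rho$ as the automorphism of $B$ that fixes $g=ab$ and takes $a$ to $a^\rho$. The group $B\rtimes\gen\rho$ acts naturally on $V=\ZZ_2^2$ through its quotient $B/\gen{a^3}\cong S_3$. Choose $y\in V$ not fixed by $g$, and let
\[ \MS(n,\rho)=\bigl(V\rtimes(B\rtimes\gen\rho),\ yg\rho,\ b\bigr). \]

\medskip
Finally, we need a special case of Wilson's parallel product~\cite{Wilson}. Let $\MM=(G,c,t)$ be a map, and let $r$ be a unit modulo an odd number $m$ with $-1\in\gen r$. We write $\MM[m,r]$ for the triple generated in $G\times\Aff(\ZZ_m)$ by $(c,\,y\mapsto ry)$ and $(t,\,y\mapsto1-y)$. In particular, $\MM[1,1]=\MM$.

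\begin{theorem}\label{thm:list}
Let $n=2^e\ell$ with $\ell$ odd, and let $(m,r)$ range over the admissible pairs for $\ell$. The regular Cayley maps for $Q_{2n}$ are:
\begin{enumerate}[label={\rm(Q\arabic*)}]
\item $\MA(n,\rho)$ with $\rho$ good;
\item $\MK(n;1,1)$ if $e=2$ and $\ell>1$;
\item $\MK(n/m;1,\lambda)[m,r]$ with $\lambda\in\{0,1\}$, if $e\geq3$; and
\item $\MG_6$ if $n=8$.
\end{enumerate}
The regular Cayley maps for $\SD_{2n}$ are:
\begin{enumerate}[label={\rm(S\arabic*)}]
\item $\MA(n,\rho)$ with $\rho$ good;
\item $\MK(n;0,0)$ and $\MK(n/m;1,1)[m,r]$, if $e=2$;
\item $\MK(n/m;\kappa,\lambda)[m,r]$ with $\kappa,\lambda\in\{0,1\}$, if $e\geq3$;
\item $\MG_3[\ell,\rho]$ and $\MG_6[\ell,\rho]$ with $-1\in\gen\rho\leq\ZZ_\ell^*$ and $3\nmid\ord(\rho)$, if $e=3$; and
\item $\MS(n,\rho)$ with $\rho\in\ZZ_n^*$ of odd order, if $3\mid n$.
\end{enumerate}
No two maps in the same list are isomorphic.
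\end{theorem}

By Lemma~\ref{lem:good}, counting the two lists gives Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}: Small cases}\label{sec:small}

In this section we treat the $2$-groups acting on at most eight vertices, and the exceptional groups that involve $A_4$. We begin with a description of metabelian maps; similar arguments appear in~\cite{ConderTucker}.

\begin{lemma}\label{lem:ring}
Let $(G,c,t)$ be a map with $2n\geq4$ vertices, where $G$ is a metabelian $2$-group. Then $R=G'$ is the additive group of a commutative ring of order $n$ with identity $cd^{-1}$. This ring is generated by a unit $r$, the elements $c$ and $t$ act on it as $r$ and $-1$, and $G/R=C\times\gen t$. The pair $(R,r)$ determines the map, which is $\MA(n,r)$ if $R$ is cyclic.
\end{lemma}
\begin{proof}
The $G/G'$-module $R$ is generated by the commutator $cd^{-1}$, which is inverted by $t$. So $t$ inverts $R$, and $R$ is a cyclic $\ZZ[c]$-module. The subgroup $R\cap C$ is normalised by $c$ and $t$, and hence it is trivial. As $G$ is a non-cyclic $2$-group, $t\notin RC$. Finally, $c^jtc^{-j}t=1+r+\dots+r^{j-1}$. Since $C$ is core-free, its order is the least $j$ for which this sum vanishes, and so $(R,r)$ determines the multiplication in $G$.
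\end{proof}

\begin{lemma}\label{lem:small}
Let $\MM=(G,c,t)$ be a map with $G$ a $2$-group and with complement $B$. If $B=Q_4$, then $\MM=\MA(2,1)$ and $B=\gen{ct}$. If $B=Q_8$ or $\SD_8$, then up to conjugacy of $B$ one of the following holds:
\begin{enumerate}
\item $\MM=\MA(4,1)$, $B=Q_8$, $A=\gen{cd^{-1}}$ and $c^2t\in B$;
\item $\MM=\MA(4,1)$, $B=\SD_8$ and $A=\gen{cd}$;
\item $\MM=\MK(4;1,1)$, $B=\SD_8$, $A=\gen{cdt}$ and $cd\in B$; or
\item $\MM=\MK(4;1,1)$ and $B=Q_8$, or $\MM=\MK(4;0,0)$ and $B=\SD_8$; in both cases $B\setminus A$ meets $G'$, and $2\in\psi(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The valency is a power of $2$ smaller than $|B|$. For $B=Q_4$ this gives $G=D_8$. Let $|B|=8$. Then $|G|\leq32$, and so $G$ is metabelian. The possible pairs $(R,r)$ are $(\ZZ_4,\pm1)$ and $(\ZZ_2[x]/(x^2),1+x)$. The pair $(\ZZ_4,-1)$ gives $G=D_{16}$, which contains neither $Q_8$ nor $\SD_8$.

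The pair $(\ZZ_4,1)$ gives $\MA(4,1)=\MK(4;1,1)$, with $G=(\gen c\times\gen d)\rtimes\gen t$. The group $B\cap\gen{c,d}$ has order $4$ and meets $\gen c$ and $\gen d$ trivially, so it is $\gen{cd^{-1}}$ or $\gen{cd}$. It follows that $B=\gen{cd^{-1},c^2t}\cong Q_8$, or that $B$ is conjugate to $\gen{cd}\times\gen t$. The possible choices of $A$ give (a), (b), (c) and the first part of (d).

The last pair gives $\MK(4;0,0)$. Here $B$ maps onto $\gen{t,cd}$ or $\gen{ct}$ in $G/P$, and $B\cap P=\gen{c^2d^2}$. By Lemma~\ref{lem:K}(c), the coset $Pcd$ consists of involutions, and so $B\neq Q_8$. If the image is $\gen{t,cd}$, then the four elements of $B$ outside $P\gen{cd}$ have order $4$. So they have square $c^2d^2$ and $\psi$-value $2$, and therefore $B\cap Pcd\subseteq G'\setminus A$. If the image is $\gen{ct}$, then $\psi(B)=\ZZ_4$, and the involution $c^2d^2\in G'$ lies outside $A$ because it is not a square in $B$.
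\end{proof}

We turn to the exceptional groups. For dicyclic $B$, the role of $A_4$ and $S_4$ in factorisations $BC$ was identified in~\cite{DuYuLuo}.

\begin{proposition}\label{prop:exc}
Let $\MM=(G,c,t)$ be a map with a dicyclic or semidihedral complement $B$. Suppose that $G$ is not a $2$-group and has no non-trivial normal subgroup of odd order. Then either $\MM$ is $\MG_3$ or $\MG_6$, or $B$ is semidihedral and $\MM=\MS(3\cdot2^e,1)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:sol}, the largest normal $2$-subgroup $F$ of $G$ contains its centraliser. Let $x$ generate the odd part of $C$. The group $S=FC_2$ is the normal Sylow $2$-subgroup of $FC$, and $S=(S\cap B)C_2$. As $S\cap B$ is generated by two elements, $S/\Phi(S)C_2$ has order at most $4$. Now $\gen x$ acts faithfully on $S$ and centralises $C_2$, so it acts faithfully on this quotient. Hence $x^3=1$.

\medskip\noindent
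\textbf{Case (1)}: $O=1$
\medskip

Here $x$ has order $3$, and $G/F$ is $\ZZ_3$ or $S_3$. So $C_2\leq F=S$. The subgroup $F_1=\Phi(F)C_2$ has index $4$ in $F$, and so it equals $\Phi(F\cap B)C_2$, where $\Phi(F\cap B)\leq A$ is cyclic. Thus $|F_1/\Phi(F_1)C_2|\leq2$, and $x$ centralises $F_1$. It follows that $F_1=C_F(x)$, which is normal in $G=FN_G(\gen x)$.

With $W$ as in Lemma~\ref{lem:W}, we get $F=W\Phi(F)C_2=WC_2$ and $F_1=W'C_2$. If $W\cong\ZZ_2^2$, then $C_2=F_1$ is trivial, $G\leq S_4$, and $B$ is $\ZZ_2^2$ or $D_8$, which is not the case. So $W\cong Q_8$. As $C$ is core-free, $F=W\times C_2$. The squares of elements of $F_1$ form a normal subgroup of $G$ inside $C$, and so $|C_2|\leq2$.

If $G/F\cong\ZZ_3$, then $G=\SL_2(3)\times C_2$ and $t$ is central, which is impossible. So $G/F\cong S_3$ and $t\notin F$, and $W\gen x\gen t\cong\GL_2(3)$. The elements $x$ and $t$ generate this group, since they generate $G/F_1\cong S_4$. If $C_2=1$, then $\MM=\MG_3$. Otherwise the involution of $C$ centralises $\SL_2(3)$ but not $t$, and $\MM=\MG_6$.

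\medskip\noindent
\textbf{Case (2)}: $O\neq1$
\medskip

Let $X=FB$. Then $X=B\gen h$, where $\gen h=X\cap C$ is a $2$-group. The Hall subgroup $O$ of $X$ does not centralise $F$, so $N_X(O)$ lies in a maximal subgroup of $X$. The action of $X$ on the cosets of this subgroup is affine of degree $2^f$, and $h$ acts as a full cycle, which forces $f\leq2$. By the Frattini argument, $O$ acts non-trivially. So $X$ acts as $S_4$, with $B$ acting as $S_3$, and the kernel is $X_1=\gen{a^3}\gen{h^4}$.

The group $X_1A=A\gen{h^4}$ is supersoluble, and so it normalises $O$. Hence $O\cap X_1$ is normal in $X$. It then centralises $F$, and so it is trivial. Thus $|O|=3$, and $X_1$ is a $2$-group centralised by $O$. By Lemma~\ref{lem:W} applied to $FX_1$, the group $W=[F,O]$ is $\ZZ_2^2$ or $Q_8$, and it centralises $X_1$.

Since $X=WB\gen{h^4}$, we may choose the generator $h$ in the form $yg$, with $y\in W$ and $g\in B\setminus A$. As $g^2\in\gen z\leq X_1$, we find that $h^4=(ygyg^{-1})^2$. Here $ygyg^{-1}\notin W'$, because $h$ acts as a $4$-cycle. Therefore $\gen{h^4}=W'$, and $F/W\leq WA_2/W$ is cyclic.

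If $x\neq1$, then $O\gen x$ is a group of order $9$ by Theorem~\ref{thm:facts}(b). It normalises $W$ and centralises $F/W$, so it acts faithfully on $W$, which is impossible. Thus $x=1$, $G/F\cong S_3$ and $G=X$. Now $W'\leq C$ is normal in $G$, and so $W\cong\ZZ_2^2$ and $G=W\rtimes B$.

The images of $c$ and $t$ in $G/W\cong B$ generate $B$ and lie outside $A$. Hence $B$ is semidihedral, and the image of $c$ has order $4$. The group $G$ embeds in $S_4\times B/O$, and in each factor the image of $(c,t)$ is a generating pair of elements of orders $4$ and $2$. Each factor has only one such pair up to automorphisms. So there is at most one map in this case. We show in Lemma~\ref{lem:S}, independently of this proposition, that $\MS(3\cdot2^e,1)$ is one.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Lifts along the central involution}\label{sec:lift}

Throughout this section, $\MM=(G,c,t)$ is a map of valency $k$, the group $G$ is a $2$-group, and $B$ is a dihedral, dicyclic or semidihedral complement of order $2n\geq16$. We write $i=c^{k/2}$ and $Z=\gen z$.

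\begin{lemma}\label{lem:central}
The involution $z$ is central in $G$. The core $Y$ of $ZC$ is either $Z$ or $Z\times\gen i$, and in the second case $tit=iz$.
\end{lemma}
\begin{proof}
Let $y=gc^j$ be a central involution of $G$, with $g\in B$. Then $g$ commutes with $c$, and so $g^2=c^{2j}=1$. Also $g\neq1$. If $g=z$, then $c^j$ centralises $B$, and so $c^j=1$ and $y=z$.

Otherwise $g\notin A$ and $c^j=i$. Then $G/\gen y$ is the product of the images of $A$ and $C$, and these meet trivially. So $c$ induces a skew morphism $\varphi$ of $A$ for which $\varphi^{k/2}$ is conjugation by $g$. This is inversion modulo $4$, and so $k=2$ by Lemma~\ref{lem:mod4}. Thus $B$ is normal, and again $z$ is central.

The squares of elements of $Y=Z\times(Y\cap C)$ form a normal subgroup of $G$ inside $C$, and so $|Y\cap C|\leq2$. The last claim holds because $i$ is not central.
\end{proof}

Thus $G/Y$ defines a map with the dihedral complement $B/Z$, and we call $\MM$ a \emph{lift} of it. Note that $Y$ is centralised by $c$ and $d$, and so by $G'$.

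\begin{lemma}\label{lem:metab}
If $G$ is metabelian, then $\MM=\MA(n,r)$ for some $r$. If in addition $B$ is not dihedral, then $r^{k/2}=1$, $a\in\gen{c,d}$, and $B\setminus A$ meets $G'ti$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:ring}, and write $R$ additively. Put $\mu=r^{k/2}$ and $\nu=(it)^2=1+r+\dots+r^{k/2-1}$. Then
\[ \nu\neq0,\qquad (1+\mu)\nu=0,\qquad \mu-1=(r-1)\nu. \]
The coset $Rt$ consists of involutions, and $(yti)^2=(1-\mu)y-\nu$ for all $y\in R$. The subgroup $L=B'=\gen{a^2}$ has index $2$ in $R$.

Suppose first that $R\leq B$. Then $R=A$ is cyclic, and $B\setminus A$ is $Rt$ or $Rti$. If $B$ is not dihedral, then it is $Rti$, and $\mu\in\{1,1+n/2\}$. As $n\geq8$, this gives $2\nu=0$, and hence $\mu=1$.

Now let $B\cap R=L$. Then $B$ maps onto $\gen t\times\gen i$ in $G/R$, and $a$ lies in $Ri$ or $Rti$. Since $B$ meets $Ri$, multiplication by $\mu$ preserves $L$ and is trivial on $R/L$. Squaring an element of $B\cap Rti$ now shows that $\nu\in L$.

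Let $a=yi$ with $y\in R$. Then $y\notin L$, and $\mu$ is trivial on $L$. So $2\nu=0$, and $\nu=z$ is central. Hence $\mu=1$ and $a^2=2y$. Thus $R=\gen y$ is cyclic, and all the claims hold.

Finally, let $a\in Rti$, so that $\mu$ inverts $L$. If $k=2$, then $G$ and $B$ are dihedral and $R$ is cyclic. If $k\geq4$, then $1-\mu$ and $\nu$ lie in the ideal $(2,r-1)$, which has index $2$ in $R$. So does $a^2$, and hence this ideal is $L$. Then $r$ acts on the cyclic group $L$ of order at least $4$, and an even power of $r$ inverts it. This is impossible.
\end{proof}

\begin{proposition}\label{prop:lift}
The map $\MM$ is either $\MA(n,r)$ for some $r$, or one of the four maps $\MK(n;\kappa,\lambda)$. In the second case it is a lift of $\MK(n/2;0,0)$.
\end{proposition}
\begin{proof}
If $(G/Y)'$ is cyclic, then $G'$ is abelian and Lemma~\ref{lem:metab} applies. So by induction we may assume that $\MM$ is a lift of some $\MK(n/2;\kappa',\lambda')$. For $n=8$ this follows instead from the list of maps on eight vertices in the proof of Lemma~\ref{lem:small}, and there $\kappa'=\lambda'=0$.

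Let $P=\gen{c^2,d^2}Y$, so that $G/P\cong D_8$. Since $a^2\in G'$, the value of $\psi$ at $aY$ is even. So $a$ maps into $\gen{t,cd}\cong\ZZ_2^2$, and $a^2\in P$.

Let $n\geq16$. As $P'\leq Y\leq Z(P)$, the map $y\mapsto y^{n/4}$ is an endomorphism of $P$, and all squares in $P$ are central in $P$. This endomorphism does not kill $a^2$, and so $c^{n/2}\neq1$. Hence $i=c^{n/2}\in Y$ and $z=c^{n/2}d^{n/2}$. Put $z_0=c^{n/4}d^{n/4}\in Z(P)$, so that $z_0^2=z$. By~\eqref{eq:invert} in $G/Y$, we have $cd^2c^{-1}\in d^{-2}\gen{z_0}Y$. Raising this to the even power $n/8$ gives $cd^{n/4}c^{-1}\in d^{-n/4}Z$. Therefore $cz_0c^{-1}=z_0y$ with $y\in Y\setminus Z$, and conjugation by $t$ gives $dz_0d^{-1}=z_0yz$. It follows that $cd$ and $cd^{-1}$ both conjugate $z_0$ to $z_0z$. Neither of them can then have its square in $z_0Y$, and so $\kappa'=\lambda'=0$.

Thus for every $n\geq8$ the elements $(cd)^2$ and $(cd^{-1})^2$ lie in $Y$. The first commutes with $ct$ and the second is inverted by $t$, so both are central. Hence they are $z^\kappa$ and $z^\lambda$ for some $\kappa$ and $\lambda$. If $n=8$, then $P$ is now abelian by the calculation leading to~\eqref{eq:invert}. It contains the element $a^2$ of order $4$, and so again $i=c^{n/2}\in Y$ and $z=c^{n/2}d^{n/2}$. Therefore $G$ has order $2n^2$ and satisfies the relations of $\MK(n;\kappa,\lambda)$.
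\end{proof}

\begin{lemma}\label{lem:Kcomp}
Let $\MM=\MK(n;\kappa,\lambda)$ with $n=2^e\geq8$.
\begin{enumerate}
\item Every dicyclic or semidihedral complement $B$ maps onto $\gen{t,cd}$ in $G/P$, and $a\notin\gen{c,d}$. The set $B\setminus A$ meets both $G'c^2$ and $G't$.
\item There is always a semidihedral complement, and there is a dicyclic complement if and only if $\kappa=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $B/B'\cong\ZZ_2^2$, all values of $\psi$ on $B$ are even. So $B$ maps into $\gen{t,cd}$, and it maps onto this group because $G=BC$. By Lemma~\ref{lem:K}(c), the elements of $Pcd$ have order at most $4$. Hence $a$ is conjugate to an element of $Pt$, and there is an element $g\in(B\setminus A)\cap Pcd$. By the same lemma, an element of $Pt$ has order $n$ exactly when its $\psi$-value is $2$. So $\psi(a)=2$, $\psi(ag)=0$ and $\psi(g)=2$. This proves (a). It also gives $g^2=z^\kappa$, and so $\kappa=1$ if $B$ is dicyclic.

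Conversely, let $g=cd$ and $h=tc^{\eta n/2}$ with $\eta\in\{0,1\}$, and put $a=hg$. Then $g^2=z^\kappa$ and $h^2=z^\eta$. Since $\psi(a)=2$, the element $a$ has order $n$ and $a^{n/2}=z$. Also $hah^{-1}=a^{-1}z^{\kappa+\eta}$. The group $\gen{g,h}$ has order $2n$, and it does not contain $c^{n/2}$, as it meets $P$ in $\gen{a^2}$. So it is a complement. It is semidihedral if $\eta\neq\kappa$, and dicyclic if $\eta=\kappa=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Upper bound}\label{sec:upper}

Now let $\MM=(G,c,t)$ be any map with complement $B=Q_{2n}$ or $\SD_{2n}$. Let $N$ be the largest normal subgroup of $G$ of odd order, and let $Y$ now denote the core of $NC$. The map $\MM_0$ defined by $G_0=G/Y$ will be called the \emph{base} of $\MM$, and its valency will be denoted by $k_0$.

\begin{lemma}\label{lem:base}
Let $K=B\cap NC$. Then $K\leq N\cap O$, $Y=K\gen{c^{k_0}}$, and $Y/N$ is a cyclic $2$-group. The base has the complement $B_0=B/K$, and $G_0$ has no non-trivial normal subgroup of odd order.
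\end{lemma}
\begin{proof}
We have $NC=KC$, so $K$ has odd order. Hence $K\leq O$ and $K$ is normal in $B$. As $G=CB$, all conjugates of $K$ lie in $NC$, and so $K\leq Y$. The group $Y/N$ is cyclic and normal in $G/N$, so it is a $2$-group, and $K\leq N$. Finally, the preimage in $G/N$ of a normal subgroup of $G_0$ of odd order has a cyclic Sylow $2$-subgroup. So it has a normal $2$-complement, which must be trivial.
\end{proof}

The base is therefore one of the maps found in Sections~\ref{sec:small} and~\ref{sec:lift}. Let $D$ be the normal closure of $t$ in $G$, and let $T=N\cap D$. Since $G/D$ is cyclic, we have $O\leq G'\leq D$. Hence $T=K(T\cap C)$, and $G$ centralises $N/T$.

\begin{lemma}\label{lem:odd}
The group $T$ is abelian, and each non-trivial Sylow subgroup $S$ of $T$ is of one of the following two kinds.
\begin{enumerate}
\item $S\leq K$, and $t$ inverts $S$.
\item $S\cong O_p\times O_p$ is a Sylow $p$-subgroup of $G$, on which $G$ acts as $D_8$, with $c$ and $t$ acting as reflections and $cd$ as $-1$. In this case $G_0$ is a $2$-group, and in $G_0$ we have $a\notin\gen{c,d}$.
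\end{enumerate}
Moreover, $t$ inverts every chief factor of $G$ of odd prime order that lies within $D$.
\end{lemma}
\begin{proof}
For odd $p$, the group $O_pC_p$ is a metacyclic Sylow subgroup of $G$, by Theorem~\ref{thm:facts}(a) and (b). As $D$ is generated by involutions, $D/D'$ is a $2$-group. So the Sylow $p$-subgroups of $D$ are abelian by Theorem~\ref{thm:facts}(c). A chief factor of order $p$ within $D$ that is centralised by $t$ is centralised by $D$, contrary to Theorem~\ref{thm:facts}(d). This proves the last claim.

The group $T$ is supersoluble, so it has a characteristic series whose factors are isomorphic to its Sylow subgroups. Let $S\cong K_p\times(T\cap C_p)$ be one of these factors, and let $E=S/\Phi(S)$. If all composition factors of the $G$-module $E$ have order $p$, then $t$ inverts $E$, and hence it inverts $S$.

Otherwise $E$ is irreducible of dimension $2$. Then $c$ acts non-trivially and fixes a non-zero vector, and so up to scalars it preserves a unique non-zero linear form $f$. By irreducibility, $f$ and $f\circ t$ are independent. Let $\alpha\in E$ come from a generator of $K_p$. As $G=C B$, the orbit of $\alpha$ is $\{\pm c^j\alpha\}$. This orbit spans $E$, and both forms take only the values $\pm f(\alpha)$ on it. So it equals $\{\pm\alpha,\pm c\alpha\}$, and $G$ acts as the group $D_8$ of all signed permutations of the basis $\alpha,c\alpha$. The image of $B$ is the group of diagonal matrices, and so $a$ acts as a diagonal reflection, which is not in the image of $\gen{c,d}$. This quotient $D_8$ factors through $G_0$. The groups of $\MG_3$ and $\MG_6$ have no such quotient, and in $\MS(3\cdot2^e,1)$ the complement maps onto every $2$-quotient. So $G_0$ is a $2$-group, by Proposition~\ref{prop:exc}.

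In both cases $D$ acts on $E$ as a $2$-group. Thus $T$ centralises every $E$, and so $T$ is nilpotent, and hence abelian. In the first case $S\cap C$ is now normal in $G$, and so $S\leq K$.

In the second case $S$ is homocyclic, since $E$ is irreducible. Also $N$ is a supersoluble Hall subgroup of $G$, so $S^*=O_pC_p$ occurs as a factor in a characteristic series of $N$. The image of $E$ in $S^*/\Phi(S^*)$ is non-zero, because $O_p\nleq\Phi(S^*)$. By irreducibility it is the whole of $S^*/\Phi(S^*)$, and so $S=S^*$. The group induced by $G$ on $S$ thus has order coprime to $p$, and it acts faithfully on $E$.
\end{proof}

Let $m'$ be the product of the numbers $|O_p|$ for the primes of kind (b), and put $m=\ell/m'$. We define a cyclic section $M$ of $G$ of order $m$. If $K=O$, then $M$ is the product of the Sylow subgroups of kind (a).

If $K\neq O$, then the base is $\MS(3\cdot2^e,1)$, and $T=K$ has index $3$ in $O$. Let $X$ be generated by the elements of $G$ of odd order. Then $X=NWO$, where $W$ is a $2$-group and $NW/N$ is a normal subgroup of $G/N$ contained in $(G/N)'$. As $W\leq G'N$ and $K$ is cyclic, $W$ centralises $K$. It also centralises $N/K$, and hence $N$. So $W$ is normal in $G$, and $X\cap D=WO$. In this case we take $M=WO/W$.

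In either case $t$ inverts $M$, and $B$ acts on $M$ through $\eps$. Let $r\in\ZZ_m^*$ describe the action of $c$ on $M$. We call $(\MM_0,m,r)$ the \emph{data} of $\MM$. They depend only on the isomorphism class of $\MM$.

\begin{proposition}\label{prop:unique}
A regular Cayley map for $B$ is determined by its data. The order of $r$ is coprime to $m'$, and the following condition holds:
\begin{equation}\label{eq:chi}
\parbox{0.82\textwidth}{there is a homomorphism $G_0\to\gen{-1,r}/\gen{r^{k_0}}$ that takes $c$ to $r$ and $t$ to $-1$, and agrees with $\eps$ on $B_0$.}
\end{equation}
\end{proposition}
\begin{proof}
The homomorphism is induced by the action on $M$, since $Y=K\gen{c^{k_0}}$. If $p\mid m'$, then $C_p\leq T$ centralises $M$, and so $p\nmid\ord(r)$.

By Theorem~\ref{thm:facts}(e), $M$ has a complement in $G$, or in $G/W$ if $K\ne O$. The action on its cosets gives a homomorphism $G\to\Aff(\ZZ_m)$ under which $M$ becomes the translation group. In suitable coordinates $t$ acts as $y\mapsto-y$, and $c$ as $y\mapsto ry+\beta$. By transitivity $\beta$ is a unit, so we may take $\beta=1$.

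In the same way, the Sylow subgroups of kind (b) give a homomorphism $G\to\Aff(\ZZ_{m'}^2)$. Choose as a basis a vector of order $m'$ fixed by the linear part of $c$, together with its image under the linear part of $t$. After moving the origin and rescaling, $t$ acts as $(x,y)\mapsto(y,x)$ and $c$ as $(x,y)\mapsto(x+1,-y)$.

We thus have a homomorphism $\Theta\colon G\to G_0\times\Aff(\ZZ_m)\times\Aff(\ZZ_{m'}^2)$ for which $\Theta(c)$ and $\Theta(t)$ depend only on the data. Its kernel $J$ lies in $Y$ and meets $T$ trivially. So $J\cap D$ is a normal $2$-subgroup of $Y$. It therefore lies in $C$, and is trivial. Hence $J$ is central, and so $J\cap C=1$ as well.

It follows that the data determine $|C|$ and $|D|$, and therefore $|G|=2n|C|$ and $|G/D|$. Now $G$ embeds in $\Theta(G)\times G/D$, and in the second factor $c$ maps to a generator and $t$ to the identity. So the data determine $(G,c,t)$.
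\end{proof}

\begin{proposition}\label{prop:data}
The data of $\MM$ satisfy one of the following.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\MM_0=\MA(2^e,\rho)$, $m=\ell$ and $r\equiv\rho \pmod\ell$, for a good unit $\rho$ modulo $n$.
\item $e=2$ and $\ell>1$. If $B$ is dicyclic, then $\MM_0=\MK(4;1,1)$ and $m=1$. If $B$ is semidihedral, then either $\MM_0=\MK(4;0,0)$ and $m=1$, or $\MM_0=\MK(4;1,1)$ and $(m,r)$ is admissible.
\item $e\geq3$, $\MM_0=\MK(2^e;\kappa,\lambda)$ and $(m,r)$ is admissible. If $B$ is dicyclic, then $\kappa=1$.
\item $e=3$, $\MM_0\in\{\MG_3,\MG_6\}$, $m=\ell$, $-1\in\gen r$ and $3\nmid\ord(r)$. If $B$ is dicyclic, then $\MM_0=\MG_6$ and $\ell=1$.
\item $B$ is semidihedral, $\MM_0=\MS(3\cdot2^e,1)$, $m=\ell$, and $-r$ has odd order.
\end{enumerate}
\end{proposition}
\begin{proof}
We apply~\eqref{eq:chi} to each possible base. Suppose first that $G_0$ is a $2$-group, so that Lemma~\ref{lem:small} or Proposition~\ref{prop:lift} applies.

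If $e=1$, or we are in case (a) or (b) of Lemma~\ref{lem:small}, or in the situation of Lemma~\ref{lem:metab}, then $a\in\gen{c,d}$ in $G_0$. So $m=\ell$ by Lemma~\ref{lem:odd}. In each of these cases~\eqref{eq:chi} gives $r^{k_0/2}\in\gen{r^{k_0}}$, that is, $k_0\nmid\ord(r)$. By Lemma~\ref{lem:good} we have (1).

In case (c) of Lemma~\ref{lem:small}, and in the situation of Lemma~\ref{lem:Kcomp}, some element of $G_0'c^2$ lies in $B_0$ and has $\eps$-value $-1$. Hence $-r^2\in\gen{r^4}$, and $(m,r)$ is admissible. This gives (2) or (3).

In case (d) of Lemma~\ref{lem:small}, we find that $\gen{r^4}$ contains $-1$, and then that it contains $r^2$. So it has odd order, and $m=1$. This gives (2) if $\ell>1$, and (1) if $B=Q_8$.

Next let $\MM_0$ be $\MG_3$ or $\MG_6$. As $G_0/G_0'$ is a $2$-group and $3\mid k_0$, we have $3\nmid\ord(r)$. The group $B_0$ maps onto a Sylow $2$-subgroup of $S_4$, with $a$ going to a $4$-cycle. So some element with $\eps$-value $-1$ lies in $\SL_2(3)C$, and therefore $-1\in\gen r$. If $B_0$ is dicyclic, then it also has an element of order $4$ with $\eps$-value $-1$ lying above a transposition. In $\GL_2(3)$ all elements above transpositions are involutions. So $\MM_0=\MG_6$ and this element lies in $G_0'tc$. Hence $r\in\gen{r^6}$ has odd order, which forces $\ell=1$.

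Finally, let $\MM_0=\MS(3\cdot2^e,1)$. Here $k_0=4$, and $G_0'c$ contains an element of $B_0$ with $\eps$-value $-1$, by the proof of Proposition~\ref{prop:exc}. So $-r\in\gen{r^4}$, and $-r$ has odd order.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Existence}\label{sec:exi}

It remains to show that all the data in Proposition~\ref{prop:data} occur.

\begin{lemma}\label{lem:A}
If $\rho$ is good, then $\MA(n,\rho)$ is a Cayley map for $Q_{2n}$, and also for $\SD_{2n}$ when $4\mid n$. Its data are $(\MA(2^e,\rho),\ell,\rho)$.
\end{lemma}
\begin{proof}
The involution $i$ of $C$ acts by $(y,j)\mapsto(y+jn/2,\,j)$. So it commutes with $\tau$, and $(ti)^2=\tau^{n/2}$. Hence $\gen{\tau,ti}\cong Q_{2n}$, and $\gen{\tau i,t}\cong\SD_{2n}$ if $4\mid n$. Both groups are regular. The base is obtained by reduction modulo $2^e$, and $T$ is the odd part of $\gen\tau$.
\end{proof}

\begin{lemma}\label{lem:S}
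The triple $\MS(n,\rho)$ is a regular Cayley map for $\SD_{2n}$, with data $(\MS(3\cdot2^e,1),\ell,-\rho)$.
\end{lemma}
\begin{proof}
We have $C=\gen{yg}\times\gen\rho$ and $(yg)^2=y'z$, where $1\neq y'\in V$. So $|C|=4\,\ord(\rho)$, and $B$ is a complement. The element $a$ centralises neither $y'z$ nor any non-trivial element of $\gen\rho$, and so $C$ is core-free. The group $\gen{yg,b}$ maps onto $B$, and also onto $V\rtimes S_3\cong S_4$. As $S_4$ is not a quotient of $B$, this group contains the minimal normal subgroup $V$. Hence $c$ and $t$ generate the whole group. Finally, $N$ is generated by $\rho$ and the cubes in $O$, and $c$ acts on $VO/V$ as $-\rho$.
\end{proof}

\begin{lemma}\label{lem:Kodd}
Let $m'$ be odd. Let $B_0$ be a dicyclic or semidihedral complement for $\MK(2^e;\kappa,\lambda)$ that maps onto $\gen{t,cd}$ modulo $P$, with $a\notin\gen{c,d}$. Then $\MK(2^em';\kappa,\lambda)$ has the complement $\ZZ_{m'}\rtimes_\eps B_0$, and its data are $(\MK(2^e;\kappa,\lambda),1,1)$.
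\end{lemma}
\begin{proof}
Let $S\cong\ZZ_{m'}^2$ be the odd part of $P$ in the larger group. By the presentation, the quotient by $S$ is the group of $\MK(2^e;\kappa,\lambda)$, which we identify with a Sylow $2$-subgroup. On $S$, the element $cd$ acts as $-1$, and $a$ acts as a reflection conjugate to $t$. So $C_S(a)$ is cyclic of order $m'$, it meets $C$ trivially, and $B_0$ acts on it through $\eps$. Thus $C_S(a)B_0$ is the required complement, and $T=S$.
\end{proof}

The last lemma is a converse to condition~\eqref{eq:chi}.

\begin{lemma}\label{lem:extend}
Let $\MM=(G,c,t)$ be a map of valency $k$ with a dicyclic or semidihedral complement $B$. Let $m$ be coprime to $|B|$, and let $r\in\ZZ_m^*$ satisfy $-1\in\gen r$. Suppose that $c$ centralises every chief factor of $G$ of prime order dividing $m$. Suppose also that some homomorphism $\chi\colon G\to\gen r/\gen{r^k}$ takes $c$ to $r$ and $t$ to $-1$, and agrees with $\eps$ on $B$. Then $\MM[m,r]$ is a regular Cayley map for $\ZZ_m\rtimes_\eps B$, with the same base as $\MM$.
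\end{lemma}
\begin{proof}
Let $X$ be the group of all pairs $(g,\,y\mapsto\alpha y+\beta)$ with $\alpha$ in the coset $\chi(g)$. It contains the generators $\hat c$ and $\hat t$ of $\MM[m,r]$. We have $|X|=m\,|G|\,\ord(r^k)$ and $\ord(\hat c)=k\,\ord(r^k)$. The pairs $(g,\,y\mapsto\eps(g)y+\beta)$ with $g\in B$ form a copy of $\ZZ_m\rtimes_\eps B$. It meets $\gen{\hat c}$ trivially, and so it is a complement. The core of $\gen{\hat c}$ lies in $\gen{\hat c^{\,k}}$ and commutes with the translations, and so it is trivial.

The group $H=\gen{\hat c,\hat t}$ maps onto $X/\ZZ_m$, which is a central extension of $G$. Suppose that $H\cap\ZZ_m\leq p\ZZ_m$ for some prime $p\mid m$. Then the affine action of $H$ on $\ZZ_p$ factors through $X/\ZZ_m$. As $r\not\equiv1\pmod p$, the image contains the translations, and $\hat c$ does not centralise them. This contradicts the hypothesis on chief factors, and so $H=X$. Finally, the kernel of $X\to G$ is $\ZZ_m\gen{\hat c^{\,k}}$, so the base is unchanged.
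\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:list} and~\ref{thm:main}]
By Proposition~\ref{prop:unique}, it suffices to show that the listed maps are Cayley maps for the stated groups, and that their data run exactly once through the possibilities in Proposition~\ref{prop:data}. Lemmas~\ref{lem:A} and~\ref{lem:S} do this for (1) and (5). For (5), note that reduction modulo $\ell$ is a bijection on units of odd order.

For (2) and (3), we first choose a complement $B_0$ for the base. If $e\geq3$, we use Lemma~\ref{lem:Kcomp}. If $e=2$, we take
\[
(a,b)=\begin{cases}(c^2t,\ cd^{-1})&\text{for $Q_8$ in $\MK(4;1,1)$, and for $\SD_8$ in $\MK(4;0,0)$},\\ (cdt,\ t)&\text{for $\SD_8$ in $\MK(4;1,1)$}.\end{cases}
\]
Lemma~\ref{lem:Kodd} then gives a complement for $\MK(n/m;\kappa,\lambda)$, which is all we need when $m=1$.

If $(m,r)$ is admissible and $m>1$, then $\gen r/\gen{r^{n/m}}$ is cyclic of order $4$, and $r^2=-1$ in it. So $c\mapsto r$, $t\mapsto-1$ defines a homomorphism, by Lemma~\ref{lem:K}(b). It agrees with $\eps$ by Lemma~\ref{lem:Kcomp}(a) if $e\geq3$, and by inspection if $(a,b)=(cdt,t)$. Lemma~\ref{lem:extend} now shows that $\MK(n/m;\kappa,\lambda)[m,r]$ is a Cayley map for $B$, and its data are $(\MK(2^e;\kappa,\lambda),m,r)$.

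For (4), choose $q\in\SL_2(3)$ of order $4$ with $\gen{t,q}\cong\SD_{16}$. This group is a complement for both $\MG_3$ and $\MG_6$. The map $\MG_6$ also has the complements $\gen{t,qi}\cong\SD_{16}$ and $\gen{ti,q}\cong Q_{16}$, and the latter gives (Q4). Now let $-1\in\gen\rho$ and $3\nmid\ord(\rho)$. Then $\gen\rho/\gen{\rho^3}$ is trivial and $\gen\rho/\gen{\rho^6}$ has order at most $2$, so $c\mapsto\rho$, $t\mapsto-1$ defines a homomorphism for both maps. It agrees with $\eps$ on $\gen{t,q}$, unless the map is $\MG_6$ and $-1\notin\gen{\rho^2}$. In that case it agrees with $\eps$ on $\gen{t,qi}$. As $c$ centralises the chief factor of order $3$, Lemma~\ref{lem:extend} gives (S4).

This proves Theorem~\ref{thm:list}. The families (Q1) and (S1) have $u$ members each, by Lemma~\ref{lem:good}. When they occur, (Q2), (Q3) and (Q4) have $1$, $2v$ and $1$ members, and (S2), (S3), (S4) and (S5) have $v+1$, $4v$, $2w$ and $u_0$ members. Adding these gives Theorem~\ref{thm:main}.
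\end{proof}

\section{Remarks}\label{sec:rem}

The quantities in Theorem~\ref{thm:main} can be read off from the factorisation of $\ell$. Let $\phi_q(m)$ be the largest divisor of Euler's function $\phi(m)$ that is coprime to $q$, and let $\omega(m)$ be the number of primes dividing $m$. Then
\[ u_j=\phi_2(\ell)\prod_{p\mid\ell}\gcd(2^j,p-1),\qquad v=\sum_m2^{\omega(m)}\phi_{2\ell/m}(m), \]
where $m$ runs over the divisors of $\ell$ that are coprime to $\ell/m$ and have only prime factors congruent to $1$ modulo $4$. For $\ell>1$ we have $w=\phi_6(\ell)\sum_{j=0}^{f-1}2^{j\omega(\ell)}$, where $2^f$ is the largest power of $2$ dividing $p-1$ for every prime $p\mid\ell$.

For $\ell=1$ we get $u=n/2-1$ and $v=w=1$. So $\Cay(\SD_{16})=9$, and for every power of two $n\geq16$ we have
\[ \Cay(Q_{2n})=n/2+1\qquad\text{and}\qquad\Cay(\SD_{2n})=n/2+3. \]

Theorem~\ref{thm:list} has two further consequences. If $n\equiv2\pmod4$, then every regular Cayley map for $Q_{2n}$ is isomorphic to a balanced one, since the complement $\gen{\tau,ti}$ in Lemma~\ref{lem:A} is normal. If $4\mid n$ and $n\geq8$, then every regular Cayley map for $Q_{2n}$ is also a Cayley map for $\SD_{2n}$.

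Our arguments rely on $G$ being generated by $c$ and an involution, most heavily in Lemmas~\ref{lem:ring} and~\ref{lem:odd}. They therefore do not count those skew morphisms of $Q_{2n}$ and $\SD_{2n}$ that do not come from maps.

\end{document}
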